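\documentclass[11pt]{amsart}

\usepackage[width=5.65in,height=8.0in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prp}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exa}[equation]{Example}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\tr}{tr}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\trp}{\intercal}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\abs}[1]{\left|#1\right|}

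\title[Rational singularities of varieties of orthogonal frames]{Rational singularities of\\ varieties of orthogonal frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Orthogonal frame, Lov\'asz--Saks--Schrijver ideal, rational singularity, $F$-rational, jet scheme, incidence variety, Gauss sum}
\subjclass[2020]{Primary 14B05; Secondary 13A35, 14E18, 14M10}

\begin{document}

\begin{abstract}
The $n$-tuples of pairwise orthogonal vectors in a quadratic space of dimension $d$ form an affine scheme $V(d,n)$, defined by the Lov\'asz--Saks--Schrijver ideal of the complete graph. Casabella and Sammartano showed that $V(d,n)$ is normal and Cohen--Macaulay whenever it is irreducible, and asked whether its singularities are then rational, or $F$-rational in positive characteristic.

We show that the answer is no in every characteristic other than two. In characteristic zero we find the exact threshold: $V(d,n)$ has rational singularities if and only if $d>2n+1-\sqrt{8n}$. The irreducible cases below this threshold form an explicit infinite family, which begins with $V(9,8)$.

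The same bound guarantees rational singularities for every graph on $n$ vertices. We also compute the log canonical threshold of $V(d,n)$ for all $d$ and $n$, and decide when it is log canonical or terminal.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $G$ be a simple graph on the vertices $1,\dots,n$, and attach to each vertex a vector $x_i$ in a nondegenerate quadratic space of dimension $d$. The equations
\[
\langle x_i,x_j\rangle=0\qquad\text{for all edges $ij$ of $G$}
\]
define an affine scheme $V_G(d)$. Its real points were studied by Lov\'asz, Saks and Schrijver~\cite{LSS89} in relation to graph connectivity, and its ideal now bears their names~\cite{HMSW15}. These schemes improve as $d$ grows. For large $d$, Conca and Welker~\cite{CW19} showed that $V_G(d)$ is an integral complete intersection, and Tolosa-Villarreal~\cite{Tol25} showed that it has rational singularities in characteristic zero and is $F$-rational in positive characteristic. The values of $d$ at which these properties set in are much harder to locate.

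For the complete graph one obtains the \emph{variety of orthogonal frames} $V(d,n)$. Casabella and Sammartano~\cite{CS25} classified its components and found the integer $D_{\mathrm{prime}}(n)$ from which on its ideal is prime. They proved that $V(d,n)$ is normal and Cohen--Macaulay in that range \cite[Thm.~7.7]{CS25}. They also noted that \cite[Thm.~A]{Tol25} gives ($F$-)rational singularities for $d\ge 3n-4$, and asked whether this holds for all $d\ge D_{\mathrm{prime}}(n)$ \cite[Question~8.1]{CS25}. Our first result identifies the threshold in characteristic zero.

\begin{thm}\label{thm:threshold}
In characteristic zero, $V(d,n)$ has rational singularities if and only if
\begin{equation}\label{eq:threshold}
d>2n+1-\sqrt{8n}.
\end{equation}
If \eqref{eq:threshold} holds, then $V_G(d)$ is an integral complete intersection with rational singularities for every graph $G$ on $n$ vertices.
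\end{thm}

For even $d$, condition \eqref{eq:threshold} is equivalent to irreducibility of $V(d,n)$. For odd $d$ there is a gap. Call a pair $(d,n)$ \emph{exceptional} if, for some integer $r\ge4$,
\begin{equation}\label{eq:exceptional}
d=2n+1-2r\qquad\text{and}\qquad\binom r2+2\le n\le\frac{r^2}2 .
\end{equation}
The first exceptional pairs are $(9,8)$, $(15,12)$, $(23,17)$ and $(25,18)$, and the integers $n$ that occur have natural density $1/2$. These pairs answer the question of Casabella and Sammartano in the negative.

\begin{thm}\label{thm:counter}
If $(d,n)$ is exceptional, then $V(d,n)$ is a normal integral complete intersection in every characteristic other than two. Moreover:
\begin{enumerate}
\item In characteristic zero, an irreducible $V(d,n)$ fails to have rational singularities exactly when $(d,n)$ is exceptional.
\item In every odd characteristic $p$, if $(d,n)$ is exceptional then $V(d,n)$ is not $F$-rational. If $2n<r^2$ in \eqref{eq:exceptional}, then it is not $F$-pure either.
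\item If $p$ is large in terms of $d$ and $n$, then an irreducible $V(d,n)$ with $(d,n)$ not exceptional is strongly $F$-regular.
\end{enumerate}
\end{thm}

\noindent
We do not decide whether the last statement holds for every odd prime.

The exceptions have a geometric explanation. On an open subset, $V(d,n)$ is smooth over a family of cones, cut out by the quadrics through $n$ points of $\PP^{r-1}$ (Proposition~\ref{prop:cones}). For $V(9,8)$ these are cones over elliptic quartic curves.

\smallskip

Both theorems are governed by the integer
\begin{equation}\label{eq:mu}
\mu=\mu(d,n)\coloneqq\min_{2\le r\le n}\bigl(r^2-(2n+1-d)r+2n\bigr),
\end{equation}
where $r$ runs through integers. Condition \eqref{eq:threshold} says that $\mu\ge1$. The value of $\mu$ also determines the neighboring classes of singularities.

\begin{thm}\label{thm:lct}
In characteristic zero, the following hold.
\begin{enumerate}
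\item For all $d\ge1$ and $n\ge2$, the ideal of $V(d,n)$ has log canonical threshold
\[
\binom n2+\frac12\min\set{0,\mu}.
\]
\item An irreducible $V(d,n)$ is log canonical, canonical, or terminal if and only if $\mu\ge0$, $\mu\ge1$, or $\mu\ge2$, respectively.
\end{enumerate}
\end{thm}

The proofs use the criteria of Musta\c t\u a~\cite{Mus01,Mus02} and Ein--Musta\c t\u a~\cite{EM04}, which reduce the statements in characteristic zero to dimensions of jet schemes. We bound these dimensions from below by means of an incidence variety, whose points are pairs of a frame and a symmetric matrix annihilating it. We compare its two projections, as is done for Bloch's incidence variety in \cite[\S3]{BDSW26}.

For the matching upper bound we count points over $\FF_q[t]/(t^m)$. Counting over finite rings as a test for rational singularities is due to Aizenbud and Avni~\cite{AA18}, and the use of Gauss sums for systems of quadrics is classical. In our case it reduces the problem to counting jets of symmetric matrices with zero diagonal and given elementary divisors. A reduction of this kind, from jets of a bilinear incidence variety to jets of matrices, appears in work of Bath and Musta\c t\u a~\cite{BM26}. Our main step is Proposition~\ref{prop:hollow}: on each such set of matrices, the vanishing of the diagonal has the expected codimension. We prove it by translating with $\GL_n$, in the manner of Kleiman's transversality argument~\cite{Kle74}, which separates the $n$ diagonal conditions into $n$ independent copies of one quadric.

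\subsection{Outline}

In \S\ref{sec:defs} we fix notation and state the results on jet schemes that we use. In \S\ref{sec:incidence} we single out the exceptional pairs, derive the obstruction to ($F$-)rationality, and describe the singularities that cause it. In \S\ref{sec:count} we count jets and prove the three theorems.

\subsection{Assumptions and reference texts}

Throughout, $\KK$ is an algebraically closed field of characteristic other than two, $d\ge1$ and $n\ge2$. Rational singularities are normal by definition. For the singularities of the minimal model program we refer to Koll\'ar and Mori~\cite{KM98}, and for $F$-rationality and $F$-regularity to Hochster and Huneke~\cite{HH94}.

\section{Frames, graphs, and jets}\label{sec:defs}

\subsection{Orthogonal frames}

We give $\KK^d$ the standard bilinear form and regard $x=(x_1,\dots,x_n)$ as a $d\times n$ matrix. If $G$ has $N_G$ edges, then every component of $V_G=V_G(d)$ has dimension at least
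\[
\delta_G\coloneqq dn-N_G .
\]
As $V_G$ is a cone, it is connected. In particular it is integral if it is normal.

We call a symmetric matrix \emph{hollow} if its diagonal is zero. Let $H_G$ be the space of hollow $n\times n$ matrices $B$ with $B_{ij}=0$ unless $ij$ is an edge. The linear combinations of the equations of $V_G$ are the quadrics
\begin{equation}\label{eq:fB}
f_B(x)\coloneqq\tr(xBx^\trp)=2\sum_{i<j}B_{ij}\langle x_i,x_j\rangle,\qquad B\in H_G .
\end{equation}
The gradient of $f_B$ is $2xB$. Hence, for $x\in V_G$,
\begin{equation}\label{eq:tangent}
\dim T_xV_G=\delta_G+e(x),\qquad e(x)\coloneqq\dim\set{B\in H_G\mid xB=0}.
\end{equation}
Put $\Sigma_G\coloneqq\set{x\in V_G\mid e(x)>0}$. Outside this closed set, $V_G$ is smooth of dimension $\delta_G$. If $\dim V_G=\delta_G$, then $V_G$ is a complete intersection with singular locus $\Sigma_G$.

For the complete graph we drop the index $G$. Thus $V=V(d,n)$ and $N=\binom n2$.

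\subsection{The invariant $\mu$}

The symmetric $n\times n$ matrices of rank $r$ form an irreducible variety of dimension
\[
\sigma(n,r)\coloneqq nr-\binom r2=\binom{n+1}2-\binom{n-r+1}2 .
\]
With $b\coloneqq2n+1-d$, the expression minimized in \eqref{eq:mu} is
\begin{equation}\label{eq:rho}
\rho(r)\coloneqq r^2-br+2n=dr-2\bigl(\sigma(n,r)-n\bigr).
\end{equation}

\begin{lem}\label{lem:mu}
If $b\le3$, then $\mu\ge2$. If $b\ge4$, then $\mu=2n-\lfloor b^2/4\rfloor$. In particular, $\mu\ge1$ is equivalent to \eqref{eq:threshold}.
\end{lem}

\begin{proof}
If $b\le3$, then $\mu=\rho(2)=2n+4-2b\ge2$, and also $b<4\le\sqrt{8n}$. If $b\ge4$, then $\lfloor b/2\rfloor$ lies between $2$ and $n$ and minimizes $\rho$ over the integers. In this case $\mu\ge1$ if and only if $b^2<8n$.
\end{proof}

\begin{exa}\label{ex:98}
For an exceptional pair, $b=2r$ and $\mu=2n-r^2\le0$. The first case is $V(9,8)$, which is defined by $28$ quadrics in $72$ variables and has $\delta=44$, $r=4$ and $\mu=0$. The second is $V(15,12)$, with $r=5$ and $\mu=-1$.
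\end{exa}

\subsection{Jet schemes}

For a scheme $X$ of finite type over $\KK$ and $m\ge1$, let $J_m(X)$ be the scheme of $\KK[t]/(t^m)$-points of $X$. We index by length, so that $J_1(X)=X$ and the fibres of $J_2(X)\to X$ are the Zariski tangent spaces. For a closed subset $Z\subseteq X$, we write $J_m(X,Z)$ for its preimage in $J_m(X)$.

\begin{thm}[{\cite{Mus01,Mus02,EM04}}]\label{thm:jets}
Suppose that $\KK$ has characteristic zero, and let $\emptyset\ne X\subsetneq\Aff^M$ be a closed subscheme with ideal $I$.
\begin{enumerate}
\item We have $\lct(I)=M-\sup_m\dim J_m(X)/m$.
\item If $X$ is a normal integral complete intersection, then it is log canonical, canonical, or terminal if and only if every $J_m(X)$ is equidimensional, irreducible, or normal, respectively.\qed
\end{enumerate}
\end{thm}

We use the second statement in numerical form.

\begin{cor}\label{cor:nu}
Let $X$ be as in Theorem~\ref{thm:jets}(2), with singular locus $Z$, and put
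\[
\nu(X)\coloneqq\inf_{m\ge1}\bigl(m\dim X-\dim J_m(X,Z)\bigr).
\]
Then $X$ is log canonical, canonical, or terminal if and only if $\nu(X)\ge0$, $\nu(X)\ge1$, or $\nu(X)\ge2$, respectively. It has rational singularities if and only if $\nu(X)\ge1$.
\end{cor}

\begin{proof}
Let $c$ be the codimension of $X$. Then $J_m(X)$ is defined by $mc$ equations in $\Aff^{mM}$, so its components have dimension at least $m\dim X$. The complement of $J_m(X,Z)$ is smooth and irreducible of exactly that dimension. This gives the first two equivalences.

If $\nu(X)\ge0$, then $J_m(X)$ is a complete intersection. Its equations include those of $X$, so its singular locus is $J_m(X,Z)$. Serre's criterion gives the third equivalence. Finally, for Gorenstein varieties canonical and rational singularities coincide \cite[Cor.~5.24]{KM98}.
\end{proof}

\section{The incidence variety}\label{sec:incidence}

This section contains the negative results. The characteristic is arbitrary, other than two, except in \S\ref{subsec:charp}.

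\subsection{Stratification and irreducibility}

The facts in this subsection are contained in the results of Casabella and Sammartano~\cite{CS25}. We include short proofs in the form that we need.

For $x\in V$, let $h$ be the number of anisotropic vectors among the $x_i$. These span a nondegenerate subspace of dimension $h$. The other $n-h$ vectors span a totally isotropic subspace of its orthogonal complement, say of dimension $k$. Let $V_{h,k}$ be the locally closed set of frames with given $h$ and $k$. It is nonempty exactly when the integers
\[
s\coloneqq n-h-k\qquad\text{and}\qquad u\coloneqq d-h-2k
\]
are nonnegative. Note that $s=\dim\ker x$. In particular, strata with $s=0$ do not meet $\Sigma$.

\begin{lem}\label{lem:strata}
A nonempty stratum $V_{h,k}$ has pure dimension $\delta-c_{h,k}$, where
\[
c_{h,k}\coloneqq k+su-\binom s2 .
\]
The scheme $V$ is irreducible if and only if $d\ge n$ and $c_{h,k}\ge1$ for all nonempty strata other than $V_{n,0}$. In that case it is an integral complete intersection of dimension $\delta$.
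\end{lem}

\begin{proof}
Fix the positions of the anisotropic vectors. These vectors depend on $hd-\binom h2$ parameters, the isotropic subspace on $k(d-h-k)-\binom{k+1}2$, and the vectors spanning it on $(n-h)k$. The sum is $\delta-c_{h,k}$.

Suppose that $d<n$. For each set $P$ of $d$ indices, the frames with $x_i$ anisotropic for all $i\in P$ form a nonempty open set, on which the remaining vectors are zero. Different sets $P$ give disjoint open sets, so $V$ is reducible.

Suppose that $d\ge n$. Then $V_{n,0}$ is open, nonempty and smooth of dimension $\delta$. Choosing its vectors one at a time shows that it is irreducible. Since all components of $V$ have dimension at least $\delta$, the criterion follows. An irreducible $V$ is thus a generically smooth complete intersection, and hence reduced.
\end{proof}

\begin{prp}\label{prop:exceptional}
Suppose that $\mu\le0$. Then $V$ is irreducible if and only if $(d,n)$ is exceptional, and in that case $V$ is normal.
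\end{prp}

\begin{proof}
By Lemma~\ref{lem:mu}, $b\ge4$ and $\mu=2n-\lfloor b^2/4\rfloor$. If $d$ is even, then the stratum $V_{0,d/2}$ has $u=0$ and $b=2s+1$. Hence $c_{0,d/2}=n-\binom{s+1}2=\mu/2\le0$, and $V$ is reducible.

Now let $d$ be odd and write $b=2r$, so that $2n\le r^2$. The stratum $V_{1,n-r}$ has $u=0$ and $s=r-1$, and
\[
c_{1,n-r}=n-1-\binom r2 .
\]
If $V$ is irreducible, this number is positive. Then \eqref{eq:exceptional} holds, which forces $r\ge4$.

Conversely, let $(d,n)$ be exceptional. Then $n\ge\binom r2+2\ge2r-1$, so $d\ge n$. A stratum with $s=0$ has $c_{h,k}=k$. For the others, substituting $d=2n+1-2r$ gives
\[
h=u+2r-1-2s,\qquad c_{h,k}=n-2r+1+s-\binom s2+(s-1)u .
\]
On the range $1\le s\le r-1$, $u\ge0$, the last expression attains its minimum only at $(s,u)=(r-1,0)$, because $r\ge4$. The minimum is $c_{1,n-r}\ge1$. If $s\ge r$, then $h\ge0$ gives $u\ge2s-2r+1$. The resulting lower bound for $c_{h,k}$ equals $n-\binom r2\ge2$ at $s=r$, and it increases by $3s-2r+2>0$ from $s$ to $s+1$. By Lemma~\ref{lem:strata}, $V$ is an integral complete intersection.

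The only stratum that could contain a divisor of singular points is $V_{1,n-r}$. Let $x$ be a general point of one of its components, and let the columns of the $n\times(r-1)$ matrix $Z$ be a basis of $\ker x$. The $n-1$ isotropic vectors are general in their span, so the corresponding rows of $Z$ are general vectors in $\KK^{r-1}$. A symmetric matrix $B$ with $xB=0$ has the form $ZQZ^\trp$ with $Q$ symmetric. If $B$ is hollow, then the quadratic form $Q$ vanishes on the rows of $Z$. As $n-1\ge\binom r2$, this forces $Q=0$. Hence $x\notin\Sigma$, and $V$ is normal by Serre's criterion.
\end{proof}

\subsection{Two projections}

The strata do not show how large the tangent spaces along them are. We record this in an auxiliary variety.

\begin{dfn}
The \emph{incidence variety} of $V$ is the locally closed set
\[
\Lambda\coloneqq\set{(x,B)\in V\times(H\setminus\set0)\mid xB=0},
\]
with its projections $p_1\colon\Lambda\to\Sigma$ and $p_2\colon\Lambda\to H\setminus\set0$.
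\end{dfn}

\begin{prp}\label{prop:incidence}
We have $\dim\Lambda\ge\delta-\mu$. Consequently, there is an irreducible closed subset $Y\subseteq\Sigma$ on which the generic value $e\ge1$ of $e(x)$ satisfies
\begin{equation}\label{eq:Y}
\dim Y+e\ge\delta-\mu .
\end{equation}
In particular, $\dim J_2(V,\Sigma)\ge2\delta-\mu$.
\end{prp}

\begin{proof}
Let $2\le r\le n$. Hollow matrices of rank $r$ exist: the hollow matrices of sizes $2$ and $3$ with all other entries equal to $1$ are invertible, and we can take block sums of these and a zero matrix. Being defined by $n$ equations among the symmetric matrices of rank $r$, they form a set of dimension at least $\sigma(n,r)-n$.

For such a matrix $B$, the fibre $p_2^{-1}(B)$ contains all $x$ with $xB=0$ and $x^\trp x=0$. These are the linear maps $\KK^n/\im B\to\KK^d$ with totally isotropic image. They form a nonempty set defined by $\binom{n-r+1}2=N+n-\sigma(n,r)$ equations in a space of dimension $d(n-r)$. By \eqref{eq:rho},
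\[
\dim\Lambda\ge\sigma(n,r)-n+d(n-r)-\bigl(N+n-\sigma(n,r)\bigr)=\delta-\rho(r).
\]
Minimizing $\rho(r)$ proves the first claim.

The fibre of $p_1$ over $x\in\Sigma$ has dimension $e(x)$. Stratifying $\Sigma$ by the value of $e(x)$ therefore produces $Y$. By \eqref{eq:tangent}, the part of $J_2(V)$ over $Y$ has dimension at least $\dim Y+\delta+e$.
\end{proof}

\subsection{$F$-rationality and $F$-purity}\label{subsec:charp}

In this subsection, $\KK$ has characteristic $p>2$. We recall that $F$-rational rings are normal, that an $F$-finite Gorenstein ring is $F$-rational if and only if it is strongly $F$-regular, and that strong $F$-regularity and $F$-purity localize (see \cite{HH94}). We also use the criteria of Fedder and Glassbrenner.

\begin{lem}[{\cite{Fed83,Gla96}}]\label{lem:fedder}
Let $(S,\frakm)$ be an $F$-finite regular local ring, let $f_1,\dots,f_e\in\frakm$ be a regular sequence with product $f$, and suppose that $A=S/(f_1,\dots,f_e)$ is a domain. Then $A$ is $F$-pure if and only if $f^{p-1}\notin\frakm^{[p]}$. It is strongly $F$-regular if and only if, for each $g\in S$ that is nonzero in $A$, there is a power $q$ of $p$ with $gf^{q-1}\notin\frakm^{[q]}$.\qed
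\end{lem}

\begin{prp}\label{prop:charp}
Suppose that $V$ is irreducible. If $\mu\le0$, then $V$ is not $F$-rational. If $\mu<0$, then $V$ is not $F$-pure.
\end{prp}

\begin{proof}
By Lemma~\ref{lem:strata}, $V$ is an integral complete intersection. Take $Y$ and $e$ as in Proposition~\ref{prop:incidence}, and let $A$ be the local ring of $V$ at the generic point of $Y$. The Jacobian matrix has rank $N-e$ at this point. Choose $N-e$ of the equations with independent differentials there. They define a regular local ring $(S,\frakm)$, and $A=S/(f_1,\dots,f_e)$, where the $f_i$ are the remaining equations.

The differentials of the $f_i$ vanish in $\Omega_{S/\KK}\otimes S/\frakm$. Since $\KK$ is perfect, $\frakm/\frakm^2$ embeds in this space, and so $f_i\in\frakm^2$. Thus $f^{q-1}\in\frakm^{2e(q-1)}$ for every power $q$ of $p$. On the other hand, \eqref{eq:Y} gives
\[
\dim S=\delta-\dim Y+e\le2e+\mu,\qquad\text{so that}\qquad\frakm^{(2e+\mu)(q-1)+1}\subseteq\frakm^{[q]}.
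\]
Choose $g\in\frakm\setminus\frakm^2$; it is nonzero in $A$. If $\mu\le0$, then $gf^{q-1}\in\frakm^{[q]}$ for all $q$. If $\mu<0$, then $f^{p-1}\in\frakm^{[p]}$. The claims follow from Lemma~\ref{lem:fedder}.
\end{proof}

\subsection{Cones over intersections of quadrics}

We now exhibit the singularities behind the exceptional pairs. This description is not needed for the proofs of the main theorems.

Let $(d,n)$ be exceptional and put $k\coloneqq n-r$, so that $d=2k+1$. In a basis of $\KK^d$ made of $k$ hyperbolic pairs and a unit vector, $x$ consists of two $k\times n$ matrices $U,W$ and a row vector $y$. Its Gram matrix is
\[
U^\trp W+W^\trp U+y^\trp y .
\]
If the first $k$ columns of $U$ are independent, let $Z$ be the $n\times r$ matrix with $UZ=0$ whose last $r$ rows form the identity matrix. Denote its rows by $z_1,\dots,z_n$. Let $\mathcal U$ be the open set of those $U$ for which, in addition, the symmetric matrices $z_i^\trp z_i$ are linearly independent. It is nonempty, since $z_1,\dots,z_k$ are arbitrary and $n\le\binom{r+1}2$.

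For $U\in\mathcal U$, the quadratic forms vanishing at all $z_i$ form a space of dimension $\binom{r+1}2-n$. They define a cone $C_U\subseteq\Aff^r$, and as $U$ varies they define a closed subscheme $\mathcal C\subseteq\mathcal U\times\Aff^r$ with fibres $C_U$.

\begin{prp}\label{prop:cones}
The map $(U,W,y)\mapsto(U,yZ)$ is a smooth surjection from the open subscheme $\set{U\in\mathcal U}$ of $V$ onto $\mathcal C$.
\end{prp}

\begin{proof}
Identify $V$ with the scheme of pairs $(x,a)$ such that $x$ has Gram matrix $\diag(a)$. Over $\mathcal U$, the map $W\mapsto U^\trp W+W^\trp U$ is a surjection of vector bundles onto the symmetric matrices $A$ with $Z^\trp AZ=0$. This is clear in a basis of $\KK^n$ in which $U=(I_k\mid0)$. Forgetting $W$ therefore gives an affine bundle over the scheme of triples $(U,y,a)$ with
\[
\sum_{i=1}^na_i\,z_i^\trp z_i=(yZ)^\trp(yZ).
\]
This linear system determines $a$ uniquely, and its solvability conditions are the equations of $C_U$ evaluated at $yZ$. Finally, $y\mapsto yZ$ is a linear surjection.
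\end{proof}

\begin{exa}[Example~\ref{ex:98}, continued]
Eight general points of $\PP^3$ lie on a pencil of quadrics, whose base locus is a smooth elliptic quartic. So $V(9,8)$ has simple elliptic singularities transversally to a locus of codimension two. Twelve general points of $\PP^4$ lie on a net of quadrics, which cuts out a canonical curve of genus five. So $V(15,12)$ has cones over such curves in codimension two, and these are not log canonical.
\end{exa}

\section{Counting jets}\label{sec:count}

We now show that longer jets give no obstruction beyond Proposition~\ref{prop:incidence}. In this section $G$ is any graph on $n$ vertices, $q$ is an odd prime power, and $R_m\coloneqq\FF_q[t]/(t^m)$. We regard $V_G$, $\Sigma_G$ and $H_G$ as schemes over $\ZZ[1/2]$. Implied constants may depend on $d$, $n$ and $m$, but not on $q$.

\subsection{Gauss sums}

Fix a nontrivial additive character of $\FF_q$, and let $\psi_m(a)$ be its value on the coefficient of $t^{m-1}$ in $a\in R_m$. Then $\sum_{c\in R_m}\psi_m(ac)$ equals $q^m$ if $a=0$, and $0$ otherwise. For a symmetric $n\times n$ matrix $B$ over $R_m$, put
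\[
\gamma(B)\coloneqq q^{-mn}\sum_{y\in R_m^n}\psi_m(y^\trp By),\qquad\ell(B)\coloneqq\dim_{\FF_q}\im B .
\]

\begin{lem}\label{lem:gauss}
We have $\abs{\gamma(B)}=q^{-\ell(B)/2}$.
\end{lem}

\begin{proof}
Writing the two summation variables as $y+z$ and $y$, we find
\[
\abs{\gamma(B)}^2=q^{-2mn}\sum_z\psi_m(z^\trp Bz)\sum_y\psi_m(2y^\trp Bz)=q^{-mn}\,\#\ker B=q^{-\ell(B)}.\qedhere
\]
\end{proof}

Call a matrix \emph{primitive} if it is nonzero modulo $t$, and set
\[
S_m\coloneqq q^{-m\delta_G}\,\#V_G(R_m),\qquad T_m\coloneqq\sum_{\substack{B\in H_G(R_m)\\ B\text{ primitive}}}\gamma(B)^d .
\]

\begin{lem}\label{lem:series}
We have $S_m=1+T_1+\dots+T_m$.
\end{lem}

\begin{proof}
By \eqref{eq:fB}, the average of $\psi_m(f_B(x))$ over $B\in H_G(R_m)$ is the indicator function of $V_G(R_m)$. Moreover, $f_B(x)$ is the sum of the values of the quadratic form $B$ on the $d$ rows of $x$. Summing over $x$ gives
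\[
S_m=\sum_{B\in H_G(R_m)}\gamma(B)^d .
\]
For $m=1$, the only imprimitive matrix is $0$, which contributes $1$. For $m\ge2$, the imprimitive matrices are the $tB'$ with $B'\in H_G(R_{m-1})$. Since $\gamma(tB')=\gamma(B')$, they contribute $S_{m-1}$.
\end{proof}

\begin{lem}\label{lem:isotropic}
Let $A$ be a symmetric $n\times n$ matrix over $R_m$ whose reduction modulo $t$ has rank at least two. Then
\[
\#\set{y\in R_m^n\mid y^\trp Ay=0}\le(m+1)\,q^{m(n-1)}.
\]
\end{lem}

\begin{proof}
The left side equals $q^{m(n-1)}\sum_{a\in R_m}\gamma(aA)$. For $0\le j\le m$, at most $q^j$ elements $a$ are unit multiples of $t^{m-j}$. For each of them $\ell(aA)\ge2j$, and so $\abs{\gamma(aA)}\le q^{-j}$ by Lemma~\ref{lem:gauss}.
\end{proof}

\subsection{Hollow matrices of given type}

A symmetric $n\times n$ matrix $B$ over $R_m$ has a Smith normal form $\diag(t^{\lambda_1},\dots,t^{\lambda_n})$ with $0\le\lambda_i\le m$. Its \emph{type} is the sequence
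\[
r_1\le\dots\le r_m,\qquad r_j\coloneqq\#\set{i\mid\lambda_i<j}.
\]
Thus $r_1$ is the rank of $B$ modulo $t$, and $\ell(B)=r_1+\dots+r_m$. The type is invariant under $B\mapsto g^\trp Bg$ for $g\in\GL_n(R_m)$.

\begin{lem}\label{lem:symmetric}
The number of symmetric matrices of type $(r_1,\dots,r_m)$ is at most
\[
2^{mn}q^{\sigma(n,r_1)+\dots+\sigma(n,r_m)}.
\]
\end{lem}

\begin{proof}
A symmetric matrix of rank $r_1$ over a field has an invertible principal submatrix of size $r_1$. Hence so does a matrix $B$ of the given type. There are at most $2^n$ choices for its position, and at most $q^{m\sigma(n,r_1)}$ choices for the entries in the corresponding rows and columns of $B$. The rest of $B$ is determined by the Schur complement, which vanishes modulo $t$. This settles the case $m=1$.

For $m\ge2$, the Schur complement is $tB'$, where $B'$ is a symmetric matrix of size $n-r_1$ over $R_{m-1}$ and has type $(r_2-r_1,\dots,r_m-r_1)$. Since
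\[
\sigma(n-r_1,r_j-r_1)=\sigma(n,r_j)-\sigma(n,r_1),
\]
the claim follows by induction on $m$.
\end{proof}

A hollow matrix over $R_m$ satisfies $mn$ further equations over $\FF_q$. For primitive matrices, they lower the bound by the full expected amount.

\begin{prp}\label{prop:hollow}
A primitive hollow matrix over $R_m$ has $r_1\ge2$. For any type with $r_1\ge2$, the number of hollow matrices of that type is
\[
O\bigl(q^{(\sigma(n,r_1)-n)+\dots+(\sigma(n,r_m)-n)}\bigr).
\]
\end{prp}

\begin{proof}
If $B$ is hollow and $B_{ij}$ is a unit, then so is the principal minor $-B_{ij}^2$. This proves the first claim.

Let $L$ be the number in question. We count in two ways the pairs $(A,g)$ in which $A$ is a symmetric matrix of the given type, $g\in\GL_n(R_m)$, and $g^\trp Ag$ is hollow. For each $g$ there are exactly $L$ choices of $A$. For each $A$, the condition says that every column $y$ of $g$ satisfies $y^\trp Ay=0$. By Lemmas~\ref{lem:isotropic} and \ref{lem:symmetric},
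\[
L\cdot\#\GL_n(R_m)\le2^{mn}q^{\sigma(n,r_1)+\dots+\sigma(n,r_m)}\cdot(m+1)^nq^{mn(n-1)}.
\]
It remains to divide by $\#\GL_n(R_m)\ge2^{-n}q^{mn^2}$.
\end{proof}

\begin{cor}\label{cor:T}
For every graph $G$ on $n$ vertices and every $m\ge1$, we have $T_m=O(q^{-m\mu/2})$.
\end{cor}

\begin{proof}
All matrices in $H_G$ are hollow. By Lemma~\ref{lem:gauss}, Proposition~\ref{prop:hollow} and \eqref{eq:rho}, the primitive ones of type $(r_1,\dots,r_m)$ contribute
\[
O\bigl(q^{-(\rho(r_1)+\dots+\rho(r_m))/2}\bigr)
\]
to $T_m$. Each $r_j$ lies between $2$ and $n$, so $\rho(r_j)\ge\mu$. The number of types does not depend on $q$.
\end{proof}

\subsection{Dimensions of jet schemes}

We return to the field $\KK$.

\begin{thm}\label{thm:dimension}
Let $G$ be a graph on $n$ vertices and let $m\ge1$.
\begin{enumerate}
\item We have $\dim J_m(V_G)\le m\bigl(\delta_G-\frac12\min\set{0,\mu}\bigr)$.
\item If $\mu\ge0$, then $\dim\Sigma_G\le\delta_G-\mu-1$ and $\dim J_m(V_G,\Sigma_G)\le m\delta_G-\mu$.
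\item If $\mu\ge1$, then $V_G$ is a normal integral complete intersection.
\end{enumerate}
\end{thm}

\begin{proof}
All schemes involved are defined over $\ZZ[1/2]$. If such a scheme has $O(q^D)$ points over $\FF_q$ for all odd $q$, then its fibre at each odd prime has dimension at most $D$, by the Lang--Weil estimates~\cite{LW54}. The same then holds in characteristic zero, since the generic fibre has the dimension of almost all closed fibres. It therefore suffices to bound numbers of points. The first claim now follows from Lemma~\ref{lem:series} and Corollary~\ref{cor:T}.

Suppose that $\mu\ge0$. By \eqref{eq:tangent}, a point $x\in V_G(\FF_q)$ has $q^{\delta_G+e(x)}$ lifts to $R_2$. Hence
\[
q^{-\delta_G}\sum_{x\in\Sigma_G(\FF_q)}\bigl(q^{e(x)}-1\bigr)=S_2-S_1=T_2=O(q^{-\mu}).
\]
Each summand is at least $q-1$, so $\#\Sigma_G(\FF_q)=O(q^{\delta_G-\mu-1})$.

By Hensel's lemma, a point outside $\Sigma_G$ has exactly $q^{(m-1)\delta_G}$ lifts to $R_m$. Such points thus contribute equally to $S_m$ and to $S_1$, and we obtain
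\[
q^{-m\delta_G}\,\#J_m(V_G,\Sigma_G)(\FF_q)=q^{-\delta_G}\,\#\Sigma_G(\FF_q)+T_2+\dots+T_m=O(q^{-\mu}).
\]
This proves the second claim.

If $\mu\ge1$, then $V_G$ has dimension $\delta_G$ by (1), and its singular locus has codimension at least two by (2). It is therefore a normal complete intersection, and hence integral.
\end{proof}

\subsection{Singularities of the variety of orthogonal frames}

We combine the two bounds to prove the theorems from the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:lct}]
We have $\dim J_1(V)\ge\delta$, and $\dim J_2(V)\ge2\delta-\mu$ by Proposition~\ref{prop:incidence}. So the bound in Theorem~\ref{thm:dimension}(1) is attained for $m=1$ or for $m=2$. The formula for the log canonical threshold follows from Theorem~\ref{thm:jets}(1).

Now suppose that $V$ is irreducible. It is an integral complete intersection by Lemma~\ref{lem:strata}. It is normal by Proposition~\ref{prop:exceptional} if $\mu\le0$, and by Theorem~\ref{thm:dimension}(3) otherwise. Proposition~\ref{prop:incidence} gives $\nu(V)\le\mu$. If $\mu\ge0$, then Theorem~\ref{thm:dimension}(2) gives $\nu(V)=\mu$. Now apply Corollary~\ref{cor:nu}.
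\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
If \eqref{eq:threshold} holds, then $\mu\ge1$ by Lemma~\ref{lem:mu}. By Theorem~\ref{thm:dimension}, every $V_G$ is then a normal integral complete intersection with $\nu(V_G)\ge1$. It has rational singularities by Corollary~\ref{cor:nu}.

Conversely, suppose that $V$ has rational singularities. Then it is normal, hence irreducible, and so a complete intersection by Lemma~\ref{lem:strata}. Corollary~\ref{cor:nu} and Proposition~\ref{prop:incidence} give $1\le\nu(V)\le\mu$, and \eqref{eq:threshold} follows from Lemma~\ref{lem:mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
An exceptional pair has $\mu=2n-r^2\le0$. The opening claim thus follows from Proposition~\ref{prop:exceptional} and Lemma~\ref{lem:strata}. The same proposition shows that an irreducible $V$ has $\mu\le0$ exactly when $(d,n)$ is exceptional. Hence (1) follows from Theorem~\ref{thm:threshold} and Lemma~\ref{lem:mu}, and (2) follows from Proposition~\ref{prop:charp}.

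In the situation of (3) we have $\mu\ge1$, so $V(d,n)$ has rational singularities in characteristic zero. By the theorem of Hara~\cite{Har98} and Mehta--Srinivas~\cite{MS97}, the reductions of such a variety modulo all sufficiently large primes are $F$-rational. This persists under extension of the perfect ground field. Being complete intersections, these reductions are Gorenstein, and hence strongly $F$-regular.
\end{proof}

\begin{exa}[Example~\ref{ex:98}, continued]
Let $n=8$, in characteristic zero. For $d\le8$ the scheme $V(d,8)$ is reducible. The variety $V(9,8)$ is normal and log canonical, but its singularities are not rational. For $d\ge10$ we have $\mu\ge4$, so $V(d,8)$ is terminal; the bound $d\ge3n-4$ gave rational singularities only for $d\ge20$.

The variety $V(15,12)$ is a normal complete intersection of codimension $66$, and its ideal has log canonical threshold $131/2$.
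\end{exa}

\begin{thebibliography}{HMSW15}

\bibitem[AA18]{AA18}
A.~Aizenbud and N.~Avni, \emph{Counting points of schemes over finite rings and counting representations of arithmetic lattices}, Duke Math. J. \textbf{167} (2018).

\bibitem[BDSW26]{BDSW26}
D.~Bath, G.~Denham, M.~Schulze and U.~Walther, \emph{Tropical resolutions of configuration hypersurfaces}, arXiv:2605.04252.

\bibitem[BM26]{BM26}
D.~Bath and M.~Musta\c t\u a, \emph{On singularities of determinantal hypersurfaces}, arXiv:2601.22072.

\bibitem[CS25]{CS25}
L.~Casabella and A.~Sammartano, \emph{The variety of orthogonal frames}, arXiv:2512.25058.

\bibitem[CW19]{CW19}
A.~Conca and V.~Welker, \emph{Lov\'asz--Saks--Schrijver ideals and coordinate sections of determinantal varieties}, Algebra Number Theory \textbf{13} (2019).

\bibitem[EM04]{EM04}
L.~Ein and M.~Musta\c t\u a, \emph{Inversion of adjunction for local complete intersection varieties}, Amer. J. Math. \textbf{126} (2004).

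\bibitem[Fed83]{Fed83}
R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983).

\bibitem[Gla96]{Gla96}
D.~Glassbrenner, \emph{Strong $F$-regularity in images of regular rings}, Proc. Amer. Math. Soc. \textbf{124} (1996).

\bibitem[Har98]{Har98}
N.~Hara, \emph{A characterization of rational singularities in terms of injectivity of Frobenius maps}, Amer. J. Math. \textbf{120} (1998).

\bibitem[HH94]{HH94}
M.~Hochster and C.~Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994).

\bibitem[HMSW15]{HMSW15}
J.~Herzog, A.~Macchia, S.~Saeedi Madani and V.~Welker, \emph{On the ideal of orthogonal representations of a graph in $\mathbb R^2$}, Adv. in Appl. Math. \textbf{71} (2015).

\bibitem[Kle74]{Kle74}
S.~L.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974).

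\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

\bibitem[LSS89]{LSS89}
L.~Lov\'asz, M.~Saks and A.~Schrijver, \emph{Orthogonal representations and connectivity of graphs}, Linear Algebra Appl. \textbf{114/115} (1989).

\bibitem[LW54]{LW54}
S.~Lang and A.~Weil, \emph{Number of points of varieties in finite fields}, Amer. J. Math. \textbf{76} (1954).

\bibitem[MS97]{MS97}
V.~B.~Mehta and V.~Srinivas, \emph{A characterization of rational singularities}, Asian J. Math. \textbf{1} (1997).

\bibitem[Mus01]{Mus01}
M.~Musta\c t\u a, \emph{Jet schemes of locally complete intersection canonical singularities}, Invent. Math. \textbf{145} (2001).

\bibitem[Mus02]{Mus02}
M.~Musta\c t\u a, \emph{Singularities of pairs via jet schemes}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem[Tol25]{Tol25}
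E.~Tolosa-Villarreal, \emph{Normality, factoriality and strong $F$-regularity of Lov\'asz--Saks--Schrijver rings}, 2025.

\end{thebibliography}

\end{document}
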